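# The Price of Competitive Information Disclosure to a Monopolist

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller who maximizes revenue can destroy almost all of the available welfare. We ask how much is recovered when each buyer chooses, in her own interest, what the seller learns about her. Buyers with independent types commit to signaling schemes, and the seller runs a revenue-optimal mechanism for the resulting posteriors. For arbitrary multi-dimensional valuations and any downward-closed constraint under which at most $r$ buyers are served, we show that the price of anarchy is at most $\ln r+13.5$. The leading term is tight, and logarithmic growth is unavoidable even for gross substitutes. The price of anarchy is constant when any $k$ multi-dimensional buyers can be served, for single-parameter buyers on a matroid, and for gains from trade in matching markets run by a profit-maximizing platform. None of the bounds depends on the priors.

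## 1 Introduction

A bidder in a spectrum auction or a customer of an online platform has some control over what the seller knows about her. Evidence that she is a weak buyer can win her a lower price, while the absence of such evidence can raise it. Her choice also changes the terms offered to her rivals. We want to know whether these self-interested choices lead to good allocations.

Banerjee, Munagala, Shen, and Wang (2025) studied this question for a principal who uses no payments and selects the $k$ agents of highest expected quality. They proved that every equilibrium is within a constant factor of the first best. They asked about arbitrary combinatorial problems and multi-dimensional agents, and named price discrimination as a target. We answer the question for price discrimination, with both generalizations at once.

**Example 1.1.** A single buyer has a value $v\in\{1,\dots,H\}$, with $\Pr[v\ge j]=1/j$ for $j<H$ and $\Pr[v=H]$ slightly above $1/H$. The seller posts the price $H$. Welfare is about $1$, while the first best is about $\ln H$. So without disclosure the loss is unbounded, even with one buyer and one good.

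**Voluntary disclosure.** Now let the buyer commit, before learning her value, to a randomized map from values to signals, as in Bayesian persuasion (Kamenica and Gentzkow, 2011).

**Example 1.2 (continued).** By the theorem of Bergemann, Brooks, and Morris (2015), the buyer has a scheme under which the seller is willing to serve every type and earns no more than before. This scheme is the best one for her, and it achieves the first best.

This conclusion is fragile. An efficient outcome that leaves all the gains to the buyers need not be attainable with several products (Haghpanah and Siegel, 2022), or with several buyers, even if an intermediary coordinates their signals (Alijani et al., 2022). We show that approximate efficiency survives in both cases, without coordination and in every equilibrium.

### 1.1 Summary of Results

The price of anarchy (PoA) is the ratio of first-best welfare to the welfare of the worst equilibrium. Our main result (Theorem 5.1) is that
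$$\mathrm{PoA}\le \ln r+13.5$$
in every downward-closed environment in which at most $r$ agents can be served. Valuations are arbitrary, and one agent's values for different outcomes may be arbitrarily correlated. This covers all combinatorial auctions, as well as agents who each control a set of edges of a graph from which the principal selects a forest.

We prove a lower bound of $\ln r-\ln\ln r-O(1)$, so the worst-case PoA is $(1\pm o(1))\ln r$ (Theorem 3.1). It remains $\Omega(\log r)$ in combinatorial auctions with gross substitutes (Theorem 3.2). In three central settings the PoA is constant:

- at most $13.5$ when any $k$ agents can be served, with arbitrary multi-dimensional valuations (Theorem 5.1);
- at most $2e/(e-1)<3.17$ for single-parameter agents on a matroid (Theorem 4.1);
- at most $20$ for gains from trade in single-parameter two-sided matching markets (Theorem 4.2).

**Remarks.** First, our theorems concern a principal who sets prices, and they do not improve the constant of Banerjee et al. for their model. Without prices, general constraints cost a linear factor. Suppose that the principal selects either one agent of known quality $3$, or up to $r$ of $r^2$ agents with $\mathrm{Bernoulli}(1/r)$ qualities. Silence is an equilibrium, since one deviator cannot raise the expected quality of any group above $2$. The first best is $\Omega(r)$.

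Second, values may be negative, so known additive production costs can be subtracted from them.

Third, all our bounds hold however the principal breaks ties among optimal mechanisms. Appendix B shows that every instance has an equilibrium under some tie-breaking rule.

**Techniques.** For single-parameter agents we construct an explicit deviation. A greedy scheme imitates any monotone first-price bidding strategy, and whatever the agent fails to gain is covered by the principal's profit.

For multi-dimensional agents, optimal mechanisms have no comparable description, so we cannot compute the payoff of a deviation. We argue in the opposite direction. The absence of a profitable deviation gives a dual certificate, and the minimax theorem turns this certificate into a menu. The menu extracts a constant fraction of every value that is well above the cost of making room for the agent and is not already accounted for by her utility. Reserve prices cover the smaller values, and only this step loses a logarithm.

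### 1.2 Related Work

**Disclosure to an auctioneer.** The closest model is that of Terstiege and Wasser (2022), who study this game for a single object. They prove that an equilibrium exists and that the object is always sold, and they compare revenue with and without disclosure. Shen, Tang, and Zeng (2019) also study equilibria of buyer signaling in auctions. We know of no earlier PoA bound for this game.

**Market segmentation.** Our greedy scheme adapts that of Bergemann, Brooks, and Morris (2015), who make all virtual values below the top equal to the seller's cost. Bergemann, Heumann, and Wang (2024) characterize consumer-optimal segmentation when a monopolist screens one-dimensional types by quality, which is close to the best-response problem of Section 4.

**Auctions and trade.** The conditions we use to aggregate across agents are versions of revenue covering (Hartline, Hoy, and Taggart, 2014) and permeability (Dütting and Kesselheim, 2015). Section 4.2 uses the random bid of Syrgkanis and Tardos (2013). Losing a logarithm of the range of values through reserve prices is standard (e.g., Likhodedov and Sandholm, 2005). Section 4.3 builds on Deng, Mao, Sivan, and Wang (2022) and Babaioff, Rubinstein, Tan, and Wang (2026). Their mechanisms are designed to produce gains from trade, whereas our platform maximizes its own profit.

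## 2 Preliminaries

### 2.1 Agents and Signaling Schemes

There are $N$ agents and one principal. Agent $i$ has a type in a finite set $T_i$, drawn independently from a commonly known prior $F_i$ of full support. She receives an outcome from a finite set $X_i$ containing a null outcome $\varnothing$, and is *served* if her outcome is not null. Her value $v_i(t,x)$ is any real number, with $v_i(t,\varnothing)=0$, and extends linearly to lotteries. Her utility is her value minus her payment.

The feasible set $\mathcal X\subseteq\prod_iX_i$ contains the all-null profile, and every outcome occurs in some feasible profile. Except in two-sided markets, $\mathcal X$ is *downward closed*: replacing an agent's outcome by $\varnothing$ preserves feasibility. The *rank* $r\ge 1$ is the largest number of agents served in a feasible profile. In *$k$-selection*, every profile that serves at most $k$ agents is feasible.

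We identify a signaling scheme of agent $i$ with the distribution of the posterior $\mu_i\in\Delta(T_i)$ that it induces. This can be any distribution with mean $F_i$. The agent is *silent* if $\mu_i=F_i$ always.

### 2.2 Equilibrium and Price of Anarchy

The agents choose schemes simultaneously. Each then learns her type, and the independent posteriors $\mu=(\mu_1,\dots,\mu_N)$ become public. A *mechanism* is a randomized direct mechanism that is Bayesian incentive compatible (IC) and interim individually rational (IR) under $\mu$. The principal runs one of maximum expected revenue $\mathrm{Rev}(\mu)$. His choice among these is a fixed Borel function of $\mu$, the *tie-breaking rule*.

A profile of schemes is an *equilibrium* if no agent can raise her expected utility by changing her scheme. Given an equilibrium, let $U_i$ and $P_i$ be the expected utility and payment of agent $i$. Put
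$$U=\sum_iU_i,\qquad R=\sum_iP_i=\mathbb E[\mathrm{Rev}(\mu)],\qquad \mathrm{SW}=U+R.$$
Thus $\mathrm{SW}$ is the expected total value of the allocation, and $U,R\ge0$.

**Definition 2.1.** The first-best welfare is $\mathrm{SW}^{\max}=\mathbb E[\max_{x\in\mathcal X}\sum_iv_i(t_i,x_i)]$. The PoA is the supremum of $\mathrm{SW}^{\max}/\mathrm{SW}$ over equilibria.

### 2.3 Single-Parameter Agents

A *single-parameter* agent has one non-null outcome, and her type is her value for it. If her posterior $\mu$ has support $t_1<\dots<t_n$, her virtual values are
$$\varphi(t_j)=t_j-(t_{j+1}-t_j)\frac{\mu(v>t_j)}{\mu(t_j)}\quad(j<n),\qquad\varphi(t_n)=t_n.$$
The ironed virtual values $\bar\varphi$ are the slopes of the concave hull of the origin and the points $(\mu(v\ge t_j),\,t_j\mu(v\ge t_j))$. Let $x_i$ indicate that agent $i$ is served.

**Fact 2.2** (Myerson, 1981; Elkind, 2007).

(a) We have $\bar\varphi(v)\le v$, with equality at $t_n$, and $\mathbb E[\bar\varphi]=t_1$. For every $p$, $\mathbb E[\bar\varphi\,\mathbf 1(v\ge p)]\ge p\,\mu(v\ge p)$. If $\varphi$ is nondecreasing, then $\bar\varphi=\varphi$ and this inequality is tight for every $p$ in the support.

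(b) In any mechanism, agent $i$ pays at most $\mathbb E[\bar\varphi_ix_i]$ in expectation. This uses only IR, the downward IC constraints, and monotonicity of her interim allocation.

(c) Every optimal mechanism attains (b) for each agent, and almost surely serves a feasible set $S$ maximizing $\bar\varphi(S)=\sum_{i\in S}\bar\varphi_i$.

In an optimal mechanism, the utility of agent $i$ is therefore
$$\mathbb E[(v_i-\bar\varphi_i)\,x_i].\tag{1}$$
Define her *threshold* by $\theta_i=\max_{S\not\ni i}\bar\varphi(S)-\max_{S\ni i}\bar\varphi(S\setminus\{i\})$, where $S$ ranges over feasible sets. It is independent of her own type and signal. She is served if $\bar\varphi_i>\theta_i$ and is not served if $\bar\varphi_i<\theta_i$.

## 3 Lower Bounds on the Price of Anarchy

**Theorem 3.1.** There are single-parameter instances of rank $r$ with $\mathrm{PoA}\ge\ln r-\ln\ln r-O(1)$ under every tie-breaking rule.

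*Proof.* Let $r\ge3$, $H=\lceil r/\ln r\rceil$, $M=r^2H$ and $\varepsilon=1/(3r)$. The principal can serve either one outsider of known value $H+1$, or any subset of a team of $r$ agents. Team values lie in $\{1,\dots,H,M\}$, with $\Pr[v\ge j]=(1-\varepsilon)/j$ for each $j>1$ in this set. Under the prior, the value $M$ has ironed virtual value $M$. All other values share one ironed virtual value in $(0,2\varepsilon]$.

We claim that silence is an equilibrium. Fix a team member, and let $\delta$ be the probability that some other member has value $M$. In that event her threshold is $0$. Otherwise it exceeds $H$, so she can be served only with value $M$, which contributes nothing to (1). Her utility at any posterior $\mu$ is thus at most
$$\delta\,\mathbb E_\mu[v-\bar\varphi]\le\delta\,(\mathbb E_\mu[v]-1).$$
Hence no scheme gives her more than $\delta(\mathbb E[v]-1)$. Silence gives exactly this, because all her ironed virtual values are then positive.

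The outsider contributes at most $H+1$ to welfare, and members of value $M$ contribute at most $r$. Other members are served only when someone has value $M$, so they contribute at most $(r/M)\,rH=1$. Thus $\mathrm{SW}\le r+H+2$, while $\mathrm{SW}^{\max}\ge r(1-\varepsilon)\ln H$. ∎

Here the team members are complements, since they must displace the outsider together. One might expect substitutes to give a constant bound. However, the incentive constraints of a multi-dimensional buyer can make goods complements for *revenue* even when they are substitutes in *value*. Appendix A uses this to prove the following.

**Theorem 3.2.** There are combinatorial auctions with $r$ buyers, all with gross-substitutes valuations, in which $\mathrm{PoA}=\Omega(\log r)$ under every tie-breaking rule.

## 4 Warm-up: Single-Parameter Agents

**Theorem 4.1.** If the agents are single-parameter and the feasible sets form a matroid, then $\mathrm{PoA}\le 2e/(e-1)$.

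In a *two-sided market*, single-parameter buyers and suppliers form the sides $A$ and $B$ of a bipartite graph without isolated vertices. A supplier's value is minus her cost. The feasible sets are the vertex sets of matchings. Welfare is then the gains from trade, and revenue is the platform's profit.

**Theorem 4.2.** Every two-sided market has $\mathrm{PoA}\le20$.

### 4.1 Construction of the Deviation

Let $\Pi_F(c)=\max_p\,(p-c)F(v\ge p)$ be the monopoly profit from the prior $F$ at cost $c$.

**Lemma 4.3.** Let $b$ be nondecreasing on the support of $F$, with $b(v)<v$. There is a scheme such that, for every real $c$,
$$\mathbb E\big[(v-\bar\varphi)\mathbf 1(\bar\varphi>c)\big]+\Pi_F(c)\ \ge\ \mathbb E\big[(v-b(v))\mathbf 1(b(v)>c)\big].$$

*Proof.* Every nonempty subset $S$ of the support is the support of a distribution $\mu_S$ with $\varphi(v)=b(v)$ for all $v\in S$ below $\max S$. To find it, solve the equations defining $\varphi$ from the top down. The masses are positive because $b(v)<v$. These virtual values are nondecreasing, so no ironing occurs.

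Starting from $F$, repeatedly subtract the largest possible multiple of $\mu_S$, where $S$ is the support of the remaining mass. This gives a scheme $F=\sum_l\alpha_l\mu_{S_l}$ with $S_1\supsetneq S_2\supsetneq\cdots$. Let $h_l=\max S_l$. In each posterior, the values below $h_l$ contribute equally to the two expectations in the lemma. It remains to cover the values $h_l$ on the right.

The indices with $b(h_l)>c$ form a prefix $1,\dots,j$, and we may assume it is nonempty. The price $p=h_j>c$ belongs to $S_l$ for all $l\le j$, and all virtual values at or above $p$ exceed $c$. By Fact 2.2(a),
$$\Pi_F(c)\ge\sum_{l\le j}\alpha_l\,\mathbb E_{\mu_{S_l}}\big[(\varphi-c)\mathbf 1(v\ge p)\big]\ge\sum_{l\le j}\alpha_l\,\mu_{S_l}(h_l)\,(h_l-c).$$
Since $h_l-c\ge h_l-b(h_l)$ for $l\le j$, the lemma follows. ∎

Fix an equilibrium, and define
$$m_i=\mathbb E[(\bar\varphi_i-\theta_i)^+],\qquad B_i(v)=\sup_{b<v}\,(v-b)\Pr[\theta_i<b].$$
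Thus $B_i(v)$ is the best utility of a first-price bidder facing the competing bid $\theta_i$.

**Lemma 4.4.** We have $m_i\ge\mathbb E[\Pi_{F_i}(\theta_i)]$ and $U_i+m_i\ge\mathbb E[B_i(v_i)]$.

*Proof.* Fact 2.2(a) gives $\mathbb E_{\mu_i}[(\bar\varphi_i-c)^+]\ge(p-c)\mu_i(v\ge p)$. Average over $\mu_i$, maximize over $p$, and put $c=\theta_i$. This proves the first claim.

For the second, take a finite set of bids containing a bid below every value. Let $b(v)$ be the smallest maximizer of $(v-b)\Pr[\theta_i<b]$ among those bids below $v$. Then $b$ is nondecreasing: if a value strictly prefers the higher of two bids, so does every larger value. By (1), deviating to the scheme of Lemma 4.3 earns at least $\mathbb E[(v_i-b(v_i))\mathbf 1(b(v_i)>\theta_i)]-\mathbb E[\Pi_{F_i}(\theta_i)]$. This is at most $U_i$. Use the first claim and take the supremum over finite sets of bids. ∎

### 4.2 Proof of Theorem 4.1

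**Lemma 4.5.** If the feasible sets are the common independent sets of $p$ matroids, then every feasible set $O$ satisfies $\sum_{i\in O}\theta_i\le p\max_S\bar\varphi(S)$.

*Proof.* Let $S$ be a maximizer. Its members have nonnegative weights, and $\theta_i\le\bar\varphi_i$ for $i\in O\cap S$. In each matroid, the exchange property gives an injection $\sigma$ from $\{i\in O\setminus S:S+i\text{ is dependent}\}$ into $S\setminus O$ such that $S+i-\sigma(i)$ is independent. So for $i\in O\setminus S$, the threshold $\theta_i$ is at most the total weight of the images of $i$. Each member of $S$ is charged at most $p$ times. ∎

Downward closure gives $\theta_i\ge0$. Hence $(\bar\varphi_i-\theta_i)^+\le\bar\varphi_ix_i$, and $\sum_im_i\le R$. For $v>0$, a random bid with density $1/(v-b)$ on $[0,(1-1/e)v]$ shows that
$$B_i(v)\ge(1-1/e)\,v-\mathbb E[\theta_i].$$
This also holds for $v\le0$, since $B_i\ge0$. Sum over the first-best set, and apply Lemmas 4.4 and 4.5 with $p=1$:
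$$U+R\ \ge\ \sum_i\mathbb E[B_i(v_i)]\ \ge\ (1-1/e)\,\mathrm{SW}^{\max}-R.$$
This proves Theorem 4.1. ∎

### 4.3 Proof of Theorem 4.2

The next two lemmas are due, with different constants, to Deng et al. (2022) and Babaioff et al. (2026). We prove the forms we need. The first proof follows Hartline and Wang (2025).

**Lemma 4.6.** If $v$ and $c$ are independent, $v$ is bounded, and $c$ is bounded below, then
$$\mathbb E[(v-c)^+]\le2\,\mathbb E_v\Big[\sup_b(v-b)\Pr[c\le b]\Big]+2\,\mathbb E_c\Big[\sup_p(p-c)\Pr[v\ge p]\Big].$$

*Proof.* Let $c(q)$ be the quantile function of $c$. Fix $v$, and put $x=\Pr[c<v]$ and $S=\int_0^x(v-c(q))\,dq$. The part of this integral above $x/2$ is at most the utility of the bid $c(x/2)$. The part below $x/2$ equals $S/2+\int_0^{x/2}(c(2q)-c(q))\,dq$. The last integral is at most the profit earned from $v$ by a seller who offers $c(2q)$ at each quantile $q\le1/2$. Rearrange and average over $v$. ∎

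Let $W(z)$ be the maximum weight of a matching when edge $ij$ has weight $z_i+z_j$. Then $\mathrm{SW}^{\max}=\mathbb E[W(v)]$ and $R=\mathbb E[W(\bar\varphi)]$.

**Lemma 4.7.** Under every profile of posteriors, $\mathbb E[W(v)]\le2\,\mathbb E[W(v_A,\bar\varphi_B)]+2\,\mathbb E[W(\bar\varphi_A,v_B)]$.

*Proof.* Let $M(v)$ be the maximum-weight matching, with ties broken by a fixed order that prefers fewer edges. Fix an edge $ij$ with $i\in A$, and fix the values of all other agents. Divide the matchings into four classes according to which of $i,j$ they cover. The best matching in each class does not depend on $(v_i,v_j)$.

The edge can lie in $M(v)$ only if the best matching covering both endpoints contains it. Suppose it does. Comparing this matching with the other three classes gives upward-closed sets $I,J$ such that
$$ij\in M(v)\iff v_i\in I,\quad v_j\in J,\quad v_i+v_j>0.$$
Apply Lemma 4.6 to $v_i$ conditioned on $I$ and $c=-v_j$ conditioned on $v_j\in J$, and multiply by the probability of these two events. The left side becomes the contribution of the edge to $\mathbb E[W(v)]$.

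In the last term, for each $v_j\in J$, choose an optimal price $p\in I$ with $p>-v_j$, or no price if no positive profit is possible. Its profit is at most $\mathbb E_{v_i}[(\bar\varphi_i+v_j)\mathbf 1(v_i\ge p)]$ by Fact 2.2(a). Mark the edge when $v_j\in J$ and $v_i\ge p$. Marked edges lie in $M(v)$, so they form a matching. Averaged over the other values and summed over edges, these profits are therefore at most $\mathbb E[W(\bar\varphi_A,v_B)]$. The other term is symmetric. ∎

We now prove the theorem. Apply Lemma 4.6 with $c=\theta_i$. Its first supremum equals $B_i(v)$, so Lemma 4.4 gives $\mathbb E[(v_i-\theta_i)^+]\le2U_i+4m_i$. Let
$$\Delta_i=W(v_i,\bar\varphi_{-i})-W(\bar\varphi)=(v_i-\theta_i)^+-(\bar\varphi_i-\theta_i)^+\ge0.$$
Then $\mathbb E[\Delta_i]\le2U_i+3m_i$.

Take an optimal matching for $\bar\varphi$. Let $y_i\ge0$ be the weight of its edge at $i$, or $0$ if there is none. On each side, the $y_i$ sum to $W(\bar\varphi)$. Deleting the edge at $i$ shows that $(\bar\varphi_i-\theta_i)^+\le y_i$, so $\sum_{i\in A}m_i\le R$. Replacing the edges at $i$ and $j$ by an edge $ij$ shows that $v_i+\bar\varphi_j\le\Delta_i+y_i+y_j$. Summing over an optimal matching for $(v_A,\bar\varphi_B)$ gives
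$$\mathbb E[W(v_A,\bar\varphi_B)]\le2\sum_{i\in A}U_i+5R.$$
The same holds with the sides exchanged. By Lemma 4.7, $\mathrm{SW}^{\max}\le4U+20R$. ∎

### 4.4 Discussion

These proofs rely on formula (1), which gives the exact payoff of each posterior. For general agents we have no such formula, and the principal may respond to a signal by changing both prices and products. Two features remain. An agent pays at least what her presence adds to the revenue, and serving her costs the principal some revenue from the others. These turn out to be enough.

## 5 Upper Bound for General Valuations

**Theorem 5.1.** Every downward-closed environment of rank $r$ has $\mathrm{PoA}\le\ln r+13.5$. For $k$-selection, $\mathrm{PoA}\le13.5$ for every $k$. For single-parameter agents on an intersection of $p$ matroids, $\mathrm{PoA}\le\ln p+13.5$.

Put $\gamma=r$, $\gamma=1$ and $\gamma=p$ in the three cases, and fix an equilibrium. We split each agent's value at a multiple of the cost of making room for her, and bound the two parts separately.

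### 5.1 Displacement Costs

Let $\mathrm{Rev}_{-i}(\mu_{-i};x)$ be the optimal revenue from the other agents when the outcome of agent $i$ is fixed at $x$. Define
$$\tau_i(\mu_{-i})=\mathrm{Rev}_{-i}(\mu_{-i};\varnothing)-\min_{x\in X_i}\mathrm{Rev}_{-i}(\mu_{-i};x),\qquad\tau_i=\mathbb E[\tau_i(\mu_{-i})]\ge0.$$

**Lemma 5.2.** If a feasible profile serves the set $O$, then $\sum_{i\in O}\tau_i\le\gamma R$.

*Proof.* We show that $\sum_{i\in O}\tau_i(\mu_{-i})\le\gamma\,\mathrm{Rev}(\mu)$ for every $\mu$. The principal can ignore agent $i$, so $\tau_i(\mu_{-i})\le\mathrm{Rev}_{-i}(\mu_{-i};\varnothing)\le\mathrm{Rev}(\mu)$. This settles the first case.

For $k$-selection, run an optimal mechanism for the other agents and place the served agents in $k$ slots. Empty a uniformly random slot, and multiply all payments by $1-1/k$. Every interim utility from every report is multiplied by $1-1/k$, so IC and IR are preserved. There is now room for agent $i$, and hence $\tau_i(\mu_{-i})\le\mathrm{Rev}(\mu)/k$.

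For single-parameter agents, Fact 2.2(c) gives $\tau_i(\mu_{-i})=\mathbb E[\theta_i\mid\mu_{-i}]$, and Lemma 4.5 applies. ∎

A *menu* for agent $i$ is a finite list of lotteries over $X_i$ with prices. Each type picks a favorite option or declines, with ties broken as we wish. Let $\pi(t)$ be the price paid by type $t$ minus $\tau_i$ if she buys, and $0$ if she declines.

**Lemma 5.3.** For every menu and every posterior $\mu_i$, the expected payment of agent $i$ at $\mu_i$, averaged over the equilibrium distribution of $\mu_{-i}$, is at least $\sum_t\mu_i(t)\pi(t)$. In particular, $P_i\ge\mathbb E_{F_i}[\pi(t)]$.

*Proof.* The principal could offer the menu to agent $i$, draw her outcome $x$, and then run an optimal mechanism for the others given $x$. This is IC and IR, because $x$ is independent of the others' types and reports. Hence
$$\mathrm{Rev}(\mu)\ge\mathrm{Rev}_{-i}(\mu_{-i};\varnothing)+\sum_{t\text{ buys}}\mu_i(t)\big(\text{price paid by }t-\tau_i(\mu_{-i})\big).$$
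In any mechanism, the others pay at most $\mathrm{Rev}_{-i}(\mu_{-i};\varnothing)$ in total. Indeed, the principal could simulate the report of agent $i$ and discard her outcome. Agent $i$ therefore pays at least the displayed sum. Now average over $\mu_{-i}$. ∎

### 5.2 Large Values

This is the main step. Let $w_i(t)=\max_xv_i(t,x)$.

**Lemma 5.4.** Every agent satisfies $\mathbb E[(w_i(t_i)-18\tau_i)^+]\le13.5\,U_i+9P_i$.

*Proof.* We drop the index $i$ from $T,F,v,w$ and $\tau$.

**Step 1: a certificate of best response.** Let $u(\mu)$ be the agent's utility at her posterior $\mu$, averaged over the others' equilibrium posteriors. It is nonnegative by IR, and bounded because her expected payment is nonnegative. No scheme earns more than $U_i$, so the concave envelope of $u$ at $F$ is at most $U_i$. As $F$ has full support, the envelope has a supporting hyperplane there. Thus there is $g:T\to\mathbb R$ with
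$$u(\mu)\le\sum_t\mu(t)g(t)\ \text{ for all }\mu,\qquad\mathbb E_F[g]\le U_i.\tag{2}$$
Taking point masses shows that $g\ge0$. Define
$$G=\{t:\ w(t)>18\tau\ \text{ and }\ g(t)\le\tfrac2{27}w(t)\}.$$

**Step 2: an option for each type in $G$.** We claim that each $t\in G$ has a lottery $y_t$ and a price $p_t$ with
$$\tfrac23w(t)-\tau\le p_t\le v(t,y_t),\tag{3}$$
$$v(h,y_t)-p_t\le g(h)+\tfrac29w(h)\quad\text{for all }h\in G.\tag{4}$$

Let $K$ be the compact convex set of pairs $(y,p)$ satisfying (3). Given a distribution $\rho$ on $G$, put $\nu_h=\rho_h\,w(t)/(3w(h))$. Consider the posterior proportional to
$$\delta_t+\sum_{h\in G}\nu_h\delta_h,$$
where $\delta_h$ is the unit mass at $h$. We compute with these unnormalized masses. Let $(y,p)$ be the interim lottery and payment of type $t$ at this posterior, averaged over the others' posteriors. IC and IR survive this averaging.

Apply Lemma 5.3 to the menu offering the favorite outcome of $t$ at price $w(t)>\tau$. It shows that the total payment is at least $w(t)-\tau$. By IR, the added masses pay at most $\sum_h\nu_hw(h)=w(t)/3$. Hence $p\ge\frac23w(t)-\tau$. Together with IR for $t$, this gives $(y,p)\in K$.

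Type $t$ has nonnegative utility, and each type $h$ can imitate $t$. So (2) gives
$$\sum_h\nu_h\big(v(h,y)-p\big)\le g(t)+\sum_h\nu_hg(h).$$
Dividing by $w(t)/3$, we get
$$\sum_h\rho_h\,\frac{v(h,y)-p-g(h)}{w(h)}\le\frac{3g(t)}{w(t)}\le\frac29.$$
Thus for every $\rho$, some point of $K$ makes the left side at most $2/9$. That side is linear in $\rho$ and affine in $(y,p)$. By the minimax theorem, one point of $K$ works for every $\rho$. This proves (3) and (4).

**Step 3: a single menu.** For every $t\in G$, offer $y_t$ at the discounted price $p_t-w(t)/3$. By (3), this price exceeds $\tau$ by at least $w(t)/3-2\tau>0$. Hence $\pi\ge0$ for all types.

A type $h\in G$ gets utility at least $w(h)/3>0$ from her own option, so she buys some option $t$. By (4),
$$\tfrac13w(h)\le g(h)+\tfrac29w(h)+\tfrac13w(t).$$
It follows that
$$\pi(h)\ge\tfrac13w(t)-2\tau\ge\tfrac19w(h)-g(h)-2\tau,$$
that is, $w(h)-18\tau\le9g(h)+9\pi(h)$. A type $h\notin G$ has $w(h)\le18\tau$ or $w(h)<13.5\,g(h)$. In all cases,
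$$(w(h)-18\tau)^+\le13.5\,g(h)+9\pi(h).$$
Take expectations under $F$, and use (2) and Lemma 5.3. ∎

### 5.3 Small Values

For $a\ge0$, let
$$\Psi(a)=\mathbb E\Big[\max_{x\in\mathcal X}\sum_{i:\,x_i\ne\varnothing}\big(v_i(t_i,x_i)-a\tau_i\big)\Big].$$

**Lemma 5.5.** $\Psi(0)-\Psi(18)\le(1+\ln(18\gamma))\,R$.

*Proof.* Let $s(a)$ be the expected sum of $\tau_i$ over the agents served by a maximizer. The function $\Psi$ is continuous and piecewise linear, with derivative $-s(a)$ at all but finitely many points. Lemma 5.2 gives $s(a)\le\gamma R$.

Run the VCG mechanism on the values $v_i-a\tau_i\mathbf 1(x_i\ne\varnothing)$, and charge each served agent an additional $a\tau_i$. This is IC and IR under every profile of posteriors. The VCG payments are nonnegative by downward closure, so $R\ge a\,s(a)$. Therefore
$$\Psi(0)-\Psi(18)\le R\int_0^{18}\min\{\gamma,1/a\}\,da=(1+\ln(18\gamma))\,R.\qquad∎$$

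*Completing the proof of Theorem 5.1.* We have $\Psi(0)=\mathrm{SW}^{\max}$ and $\Psi(18)\le\sum_i\mathbb E[(w_i(t_i)-18\tau_i)^+]$. By Lemmas 5.4 and 5.5,
$$\mathrm{SW}^{\max}\le13.5\,U+(10+\ln18+\ln\gamma)\,R\le(13.5+\ln\gamma)\,\mathrm{SW}.\qquad∎$$

## 6 Open Questions

We do not know whether the PoA is constant for multi-dimensional agents when the served sets form a general matroid, or for auctions in which all buyers are additive. Theorem 3.2 uses exponentially many items, so the dependence on the number of items for substitutes is also open. Our constants are unlikely to be tight, even for a single object.

## References

- R. Alijani, S. Banerjee, K. Munagala, K. Wang. The limits of an information intermediary in auction design. *EC*, 2022.
- M. Babaioff, A. Rubinstein, X. Tan, K. Wang. Approximating gains-from-trade in matching markets. 2026.
- S. Banerjee, K. Munagala, Y. Shen, K. Wang. The price of competitive information disclosure. arXiv:2504.10459, 2025.
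- D. Bergemann, B. Brooks, S. Morris. The limits of price discrimination. *American Economic Review*, 2015.
- D. Bergemann, T. Heumann, M. C. Wang. Screening and segmenting: A consumer surplus perspective. arXiv:2401.12366, 2024.
- Y. Cai, N. Devanur, S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. *STOC*, 2016.
- Y. Deng, J. Mao, B. Sivan, K. Wang. Approximately efficient bilateral trade. *STOC*, 2022.
- P. Dütting, T. Kesselheim. Algorithms against anarchy: Understanding non-truthful mechanisms. *EC*, 2015.
- E. Elkind. Designing and learning optimal finite support auctions. *SODA*, 2007.
- N. Haghpanah, R. Siegel. The limits of multiproduct price discrimination. *AER: Insights*, 2022.
- J. Hartline, D. Hoy, S. Taggart. Price of anarchy for auction revenue. *EC*, 2014.
- J. Hartline, K. Wang. A geometric analysis of gains from trade. Preprint, 2025.
- E. Kamenica, M. Gentzkow. Bayesian persuasion. *American Economic Review*, 2011.
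- A. Likhodedov, T. Sandholm. Approximating revenue-maximizing combinatorial auctions. *AAAI*, 2005.
- R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
- W. Shen, P. Tang, Y. Zeng. Buyer signaling games in auctions. *AAMAS*, 2019.
- L. Simon, W. Zame. Discontinuous games and endogenous sharing rules. *Econometrica*, 1990.
- V. Syrgkanis, É. Tardos. Composable and efficient mechanisms. *STOC*, 2013.
- S. Terstiege, C. Wasser. Competitive information disclosure to an auctioneer. *AEJ: Microeconomics*, 14(3):622–664, 2022.

## Appendix A: Lower Bound for Gross Substitutes

We prove Theorem 3.2. Fix an integer $D\ge2$, and put $\Lambda=D^2$, $L=D^4$ and $m=D^6$. There are $m$ small buyers and one large buyer. The items are *common* items $c\in[m]$, *private* items $c'$ for $c\in[m]$, and *special* items $a_s$ for $s\in[L]\times\{0,\dots,D-1\}^m$.

### A.1 The Instance

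**Small buyers.** Buyer $c$ has a value $v\in\{D,2D,\dots,(D+1)D\}$, with $\Pr[v\ge jD]=(1-\varepsilon)/j$ for $2\le j\le D+1$ and $\varepsilon=1/(3D)$. The *top* value $M=(D+1)D$ is obtained from any bundle containing $c$ or $c'$. The other, *low*, values are obtained only from bundles containing $c$. Under the prior, all low values share one ironed virtual value in $(0,1)$.

Let $x_c$ indicate that she obtains her value. Fact 2.2(b) still applies to her. To see this, note that the downward constraints hold and the allocation is monotone over low values. Raising the top allocation to $1$ while keeping the top utility fixed makes the whole allocation monotone, and adds the same amount to both sides of the inequality.

**The large buyer.** Her types are the pairs $t=(\ell,y)\in[L]\times\{0,\dots,D-1\}^m$ and one further type $\top$. Type $\top$ has probability $\Lambda/(L+\Lambda)$, and the rest are equally likely. Put
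$$A_\ell=mD+2\Lambda D\ell\quad(\ell<L),\qquad A_L=A_{L-1}+\Lambda mD,\qquad d(z,y)=\sum_{c:\,z_c>0}(z_c-y_c).$$
Type $t=(\ell,y)$ values the common item $c$ at $y_c$. For $s=(j,z)$, she values $a_s$ at
$$v_t(a_s)=\begin{cases}A_\ell&\text{if }s=t,\\A_j+\min\{1,d(z,y)\}&\text{if }j<\ell,\\0&\text{otherwise.}\end{cases}$$
Her value for a bundle is that of its best special item plus the sum over its common items. A favorite bundle is $Y_t=\{a_t\}\cup\{c:y_c>0\}$, of value $Q_t=A_\ell+\sum_cy_c$.

Type $\top$ is unit-demand and values only special items, with $v_\top(a_s)=Q_s$. Let $Y_\top$ consist of her favorite item, of value $Q_\top$.

All these valuations are sums of unit-demand valuations on disjoint sets of items, and hence are gross substitutes. The definitions give
$$v_t(Y_s)\le Q_s\quad\text{for all types }s,t.\tag{5}$$

**A benchmark mechanism.** Sell $Y_t$ to the large buyer at price $Q_t$, which is IC by (5). If $c\notin Y_t$, offer buyer $c$ the pair $\{c,c'\}$ at the monopoly price of her posterior. Otherwise offer her $c'$ at price $M$. The revenue is the expectation of
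$$Q_t+\sum_c\Big(M\,\mathbf 1(v_c=M)+\bar\varphi_c^{\,+}\,\mathbf 1(v_c<M,\ c\notin Y_t)\Big).\tag{6}$$

### A.2 Each Common Item Is Expensive to Remove

Fix a common item $e$. Put $\kappa_e=\Lambda+1$, and $\kappa_c=1$ for $c\neq e$. The next proof uses a dual flow in the sense of Cai, Devanur, and Weinberg (2016), with a different flow for each $e$.

**Lemma A.1.** If the large buyer is silent and receives the random bundle $Y$, her expected payment is at most $\mathbb E\big[Q_t-\sum_{c\in[m]\cap(Y_t\setminus Y)}\kappa_c\big]$.

*Proof.* For $t=(\ell,y)$ with $\ell<L$, obtain $t^+$ by increasing $\ell$ by one and decreasing $y_e$ by one modulo $D$. For $\ell=L$, put $t^+=\top$. In both cases $v_{t^+}(Y_t)=Q_t$. Define
$$\xi_t=v_t+\Lambda(v_t-v_{t^+}),\qquad\xi_\top=v_\top,$$
so that $\xi_t(Y_t)=Q_t$.

Let $u(t)$ and $\lambda_t$ be the interim utility and lottery of type $t$. IC gives $(v_{t^+}-v_t)(\lambda_t)\le u(t^+)-u(t)$. Summed over $t\ne\top$, the right sides telescope to at most $D^mu(\top)$. Type $\top$ is $\Lambda D^m$ times as likely as any other type. Since payment is value minus utility, the expected payment is at most $\mathbb E[\xi_t(Y)]$.

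It remains to bound $\xi_t(Y)$, and the case $t=\top$ is immediate. For $t=(\ell,y)$, the function $\xi_t$ is an additive function of the common items plus a function of the set $Z$ of special items. The coefficient of $c$ is at least $\kappa_c$ if $y_c>0$, and at most $0$ if $y_c=0$. So it suffices to show that $Z=\{a_t\}$ maximizes $\xi_t(Z)$. Adding special items to $\{a_t\}$ leaves $v_t$ unchanged and cannot lower $v_{t^+}$. Suppose then that $a_t\notin Z$.

- If $\ell<L$, then $v_t(Z)\le A_\ell-2\Lambda D+1$ and $v_t(Z)-v_{t^+}(Z)\le D-1$. Hence $\xi_t(Z)\le A_\ell-\Lambda\le\xi_t(\{a_t\})$.
- If $\ell=L$, then $v_\top(Z)\ge v_t(Z)$ by (5). Hence $\xi_t(Z)\le A_{L-1}+1\le A_L-\Lambda\sum_cy_c=\xi_t(\{a_t\})$. ∎

### A.3 Silence Is an Inefficient Equilibrium

Let small buyer $e$ have any posterior $\mu$, with everyone else silent. Every low value of every buyer $c$ has $\bar\varphi_c<\kappa_c$; for $c=e$ this is because $\bar\varphi_e\le D^2$. Adding the bounds of Lemma A.1 and Fact 2.2(b) shows that no mechanism earns more than the expectation of (6).

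The benchmark attains this, so every optimal mechanism makes all these bounds tight. Consequently, a low value of buyer $c$ never receives $c$ when $c\in Y_t$, and always receives it when $c\notin Y_t$ and $\bar\varphi_c>0$. Moreover, formula (1) holds for the small buyers.

Let $\delta=\Pr[e\notin Y_t]\le2/D$. The utility of buyer $e$ is at most $\delta\,\mathbb E_\mu[v-\bar\varphi]\le\delta(\mathbb E_\mu[v]-D)$, with equality at the prior. So she cannot gain by disclosing.

Now let the large buyer have any posterior, with everyone else silent. Her value for $Y$ is at most $Q_t-|[m]\cap(Y_t\setminus Y)|$, and all low ironed virtual values are below $1$. Revenue is therefore at most the expectation of (6) minus her utility. Her utility is thus zero at every posterior, and silence is an equilibrium.

Finally, $Q_t\le4mD$ on the levels $\ell<L$. The other types have total probability $1/\Lambda$ and satisfy $Q_t\le(\Lambda+4)mD$. The large buyer therefore contributes at most $6mD$ to welfare. Each small buyer contributes at most $D+\delta\,\mathbb E[v]\le3D$. Hence $\mathrm{SW}\le9mD$, whereas $\mathrm{SW}^{\max}\ge m\,\mathbb E[v]\ge(1-\varepsilon)\,mD\ln D$. The ratio is $\Omega(\log r)$ for $r=D^6+1$. Other values of $r$ follow by adding buyers who value nothing. ∎

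## Appendix B: Existence of Equilibrium

**Theorem B.1.** Every downward-closed instance and every two-sided market has a tie-breaking rule under which an equilibrium exists.

We use the following theorem of Simon and Zame (1990). Suppose that finitely many players have compact metric strategy spaces. Suppose that payoff vectors are given by a bounded upper hemicontinuous correspondence with nonempty compact convex values. Then some Borel selection from it has a mixed Nash equilibrium.

**Lemma B.2.** The function $\mathrm{Rev}$ is lower semicontinuous.

*Proof.* Let $\mu^n\to\mu$. In a two-sided market, the concave hulls defining $\bar\varphi$ converge on $(0,1)$, so their slopes converge almost everywhere. Fact 2.2(c) and bounded convergence give the claim.

In the downward-closed case, take an optimal mechanism for $\mu$. Types in the support of $\mu_i$ report truthfully. Every other type chooses her best report in that support, or opts out, assuming that the others' reports follow $\mu_{-i}$. Under $\mu_i^n$, the reports form a subprobability vector $\nu_i^n\to\mu_i$. For fixed $\varepsilon>0$ and large $n$, we have $(1-\varepsilon)\nu_i^n\le\mu_i$.

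Keep each report independently with probability $1-\varepsilon$. If the report of agent $i$ is discarded or she opts out, give her the null outcome at no charge, and feed the mechanism a draw proportional to $\mu_i-(1-\varepsilon)\nu_i^n$. The inputs now follow $\mu$ exactly, so the prescribed behavior is IC and IR. The revenue tends to $(1-\varepsilon)\mathrm{Rev}(\mu)$. ∎

*Proof of Theorem B.1.* We may take each payment to depend only on the agent's own report. We may also impose IC and IR on types of probability zero, by assigning them their best report or opting out. Let $V=\max|v_i(t,x)|$. IR bounds payments above by $V$, IC keeps an agent's payments within $2V$ of each other, and optimal revenue is nonnegative. So optimal mechanisms lie in a fixed compact set. They form a nonempty convex set $\mathrm{Opt}(\mu)$, whose graph is closed by Lemma B.2. Let $\bar u$ bound all utilities, and choose $K$ with $2K\min_{i,t}F_i(t)>\bar u$.

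Define an auxiliary game in which the mechanism ranges over $\mathrm{Opt}(\mu)$.

- Player $i$ chooses $\mu_i\in\Delta(T_i)$ and receives her expected utility minus $g_i\cdot\mu_i$.
- Player $i'$ chooses $g_i\in[-K,K]^{T_i}$ and receives $g_i\cdot(\mu_i-F_i)$.
- Dummy players have one strategy each and receive the coordinates of the mechanism.

The Simon–Zame theorem gives a Borel tie-breaking rule, read from the dummy payoffs, and a mixed equilibrium.

Let $\bar\mu_i$ be the mean strategy of player $i$, and suppose that $\bar\mu_i\ne F_i$. Then $\bar\mu_i(t)>F_i(t)$ and $\bar\mu_i(t')<F_i(t')$ for some $t,t'$. Player $i'$ must choose $g_i(t)=K$ and $g_i(t')=-K$. Player $i$ then earns at most $\bar u+K-2K\bar\mu_i(t)<K$, although the point mass at $t'$ would earn at least $K$. This is a contradiction.

Hence $\bar\mu_i=F_i$, and each player $i$ is using a signaling scheme. The expected penalty $g_i\cdot\mu_i$ is the same for all schemes, so these schemes form an equilibrium of the disclosure game. ∎
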